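\documentclass{elsarticle}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{frontmatter}
\title{Paths and Antipaths without R\"odl's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet, Lagoutte and Thomass\'e proved that if a graph on $n\geq 2$ vertices induces neither
the path $P_k$ nor its complement, then it has two disjoint vertex sets of linear size with all
edges or no edges between them, and hence a clique or a stable set of polynomial size. We give a
short proof from first principles, with no reduction to sparse graphs. The two sets have size at
least $n/k^{2k^2}$.
\end{abstract}

\end{frontmatter}

Graphs are finite and simple, and classes of graphs are closed under taking induced subgraphs.
We write $\overline G$ for the complement of $G$, $G[S]$ for the subgraph induced by $S$, and
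$P_k$ for the path on $k$ vertices. The set $S$ is \emph{connected} if $G[S]$ is. A
\emph{biclique of size $t$} consists of two disjoint sets of at least $t$ vertices each, with
all possible edges between them. A class has the \emph{Erd\H{o}s-Hajnal property} if, for some
$c>0$, each of its $n$-vertex graphs has a clique or a stable set of size at least $n^c$. It has
the \emph{strong Erd\H{o}s-Hajnal property} if, for some $c>0$ and each of its graphs $G$ on
$n\geq 2$ vertices, there is a biclique of size $cn$ in $G$ or in $\overline G$.

Erd\H{o}s and Hajnal~\cite{EH} conjectured that the first property holds for every class other
than the class of all graphs. Bousquet, Lagoutte and Thomass\'e~\cite{BLT} established both
properties for the class $\mathcal C_k$ of graphs inducing neither $P_k$ nor $\overline{P_k}$.
Their theorem was extended to long holes and antiholes~\cite{BBT}, to subdivided
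caterpillars~\cite{LPSS} and to all forests~\cite{CSSS}. Recently Nguyen~\cite{Nguyen} and,
independently, Huang, Zhou and Zhou~\cite{HZZ} showed by much longer arguments that excluding
$P_k$ alone is enough for the first property.

The proofs of the theorem of~\cite{BLT} that we know of, including those of these extensions,
all rest on a theorem of R\"odl~\cite{Rodl}: a graph with a forbidden induced subgraph has a
linear-size induced subgraph which is very sparse or very dense. That theorem is proved either
with the regularity lemma or, following Fox and Sudakov~\cite{FS}, with an embedding lemma and
an induction on densities. One then discards the vertices of large degree and runs the path
argument of Gy\'arf\'as~\cite{Gyarfas} in what remains.

In this note we prove the theorem directly, with no outside result and no count of edges. We
look at the longest induced paths that lead to a large connected set. Such a path dominates
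nearly every vertex. We pass to a set $S$ all of whose large subsets still contain a longest
such path of $S$, both in $G$ and in $\overline G$. Then almost every vertex of $S$ has many
neighbors and many non-neighbors in any given large subset of $S$, and an induced $P_k$ can be
picked greedily. The resulting constant is $c=k^{-2k^2}$, while the proof in~\cite{BLT}, as
written, gives $2^{-O(k^3)}$. Our aim is simplicity and not the best constant: combining
\cite{FS} with the sharper path argument of~\cite{LPSS} gives $2^{-O(k\log^2k)}$.

For completeness, we first recall why the strong property is the stronger one. The proof is the
usual induction, written as in~\cite{C5} in terms of the product of the stability number
$\alpha$ and the clique number $\omega$.

\begin{theorem}[\cite{APPRS, FP}]\label{weak}
The strong Erd\H{o}s-Hajnal property with constant $c\in(0,1)$ implies the Erd\H{o}s-Hajnal
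property with exponent $\gamma/2$, where $c^\gamma=1/2$.
\end{theorem}

\begin{proof}
It is enough to show that $\alpha(G)\omega(G)\geq n^\gamma$ for each $n$-vertex graph $G$ of the
class. This is clear for $n=1$. For $n\geq2$, suppose that $(X,Y)$ is a biclique of size $cn$ in
$G$. Then $\omega(G)\geq\omega(G[X])+\omega(G[Y])$, so by induction
\[
\alpha(G)\omega(G)\geq\alpha(G[X])\omega(G[X])+\alpha(G[Y])\omega(G[Y])\geq 2(cn)^\gamma=n^\gamma .
\]
If the biclique is in $\overline G$, exchange $\alpha$ and $\omega$.
\end{proof}

We turn to the paths. Fix an integer $t\geq1$. A \emph{spire} of \emph{height} $m\geq 1$ is a
pair $(P,C)$, where $P=v_1\dots v_m$ is an induced path and $C$ is a connected set of at least
$t$ vertices containing $v_m$, such that $v_1,\dots,v_{m-1}$ lie outside $C$ and have no
neighbor in $C\setminus\{v_m\}$. The notion is borrowed from Liebenau, Pilipczuk, Seymour and
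Spirkl~\cite{LPSS}, who use it in sparse graphs. Our only lemma is an extremal form of
Gy\'arf\'as' argument, as adapted in~\cite{BLT,LPSS}. It makes no assumption on the degrees.

\begin{lemma}\label{dominate}
Let $G$ be a graph on at least $3t$ vertices such that $\overline G$ has no biclique of size
$t$. Then $G$ has a spire, and for every spire $(P,C)$ of maximum height, at most $3t$ vertices
have no neighbor on $P$.
\end{lemma}

\begin{proof}
Every set of at least $3t$ vertices has a connected subset of size at least $t$. Otherwise,
gather its components one by one until they hold at least $t$ vertices. They then hold fewer
than $2t$, and form with the other components a biclique of size $t$ in $\overline G$. In
particular, $G$ has a spire of height $1$.

Let $P=v_1\dots v_m$, and suppose that more than $3t$ vertices have no neighbor on $P$. At most
one of them lies on $P$, so there is a connected set $D$ of size at least $t$ which is disjoint
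from $P$ and has no edge to $P$. As $(C,D)$ is not a biclique of $\overline G$, the sets $C$ and
$D$ meet or are joined by an edge. Hence there is a shortest path $v_mv_{m+1}\dots v_rv_{r+1}$
from $v_m$ to $D$ in $G[C\cup D]$, and $r>m$ by the choice of $D$. Its inner vertices lie in
$C\setminus\{v_m\}$, so $v_1\dots v_r$ is an induced path. This path avoids $D$, and $v_r$ is
its only vertex with a neighbor in $D$. Thus $(v_1\dots v_r,\,D\cup\{v_r\})$ is a higher spire,
a contradiction.
\end{proof}

The new step is the choice of $S$ in the next proof, where the height of spires takes the role
usually played by edge density. The last paragraph is the standard greedy embedding, which goes
back to~\cite{EH}; see~\cite{NSS} for a similar use with paths.

\begin{theorem}\label{main}
Let $k\geq2$, and let $G\in\mathcal C_k$ have $n\geq2$ vertices. Then $G$ or $\overline G$ has a
biclique of size $n/k^{2k^2}$. Hence $\mathcal C_k$ has the strong Erd\H{o}s-Hajnal property
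and, by Theorem~\ref{weak}, $G$ has a clique or a stable set of size at least
$n^{1/(4k^2\log_2k)}$.
\end{theorem}

\begin{proof}
Put $K=k^k$ and $t=\lceil n/K^{2k}\rceil$, and suppose that neither $G$ nor $\overline G$ has a
biclique of size $t$. Since one of them has an edge, we have $k\geq3$ and $t\geq2$. Therefore
$n>(t-1)K^{2k}\geq 3tK^{2k-1}$.

For $S\subseteq V(G)$, let $h(S)$ and $\overline h(S)$ be the maximum heights of a spire in
$G[S]$ and in $\overline G[S]$ respectively, with value $0$ if there is no spire. Both functions
are nondecreasing under inclusion, and both are at most $k-1$ because $G\in\mathcal C_k$. Choose
$S$ so as to maximize
\[
|S|\,/\,K^{h(S)+\overline h(S)} .
\]
Comparing with $V(G)$ gives $|S|\geq n/K^{2k-2}\geq 3tK$. We claim that the following holds,
both in $G$ and in $\overline G$.
\begin{itemize}
\item[$(*)$] \emph{If $B\subseteq S$ and $|B|\geq 3tk$, then at most $|S|/K$ vertices of $S$
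have fewer than $|B|/k$ neighbors in $B$.}
\end{itemize}
By symmetry we may work in $G$. Let $A$ be the set of these vertices, and let $(P,C)$ be any
spire of maximum height in $G[S]$. By Lemma~\ref{dominate}, at least $|B|-3t\geq(k-1)|B|/k$
vertices of $B$ have a neighbor on $P$. Since $P$ has at most $k-1$ vertices, one of them is not
in $A$. So no spire of height $h(S)$ lies in $A$, that is, $h(A)<h(S)$. As
$\overline h(A)\leq\overline h(S)$, the choice of $S$ gives $|A|\leq|S|/K$, which proves $(*)$.

We now pick an induced path $v_1\dots v_k$, starting with $A_1=B_1=S$. At step $i=1,\dots,k$ we
have two sets $A_i,B_i\subseteq S$, each of size at least $|S|/k^{i-1}\geq k|S|/K$. In
particular $|A_i|>2|S|/K$ and $|B_i|\geq 3tk$. By $(*)$, some vertex $v_i\in A_i$ has at least
$|B_i|/k$ neighbors in $B_i$, both in $G$ and in $\overline G$. Let $A_{i+1}$ and $B_{i+1}$ be
these two sets of neighbors, in $G$ and in $\overline G$ respectively. For $i<k$, the vertex
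$v_{i+1}\in A_{i+1}$ is adjacent to $v_i$. For $j\geq i+2$, the vertex
$v_j\in A_j\subseteq B_{j-1}\subseteq B_{i+1}$ is distinct from $v_i$ and not adjacent to it.
So $v_1\dots v_k$ is an induced $P_k$ in $G$, a contradiction.
\end{proof}

\end{document}
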